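\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\indt}{\operatorname{ind}_{\rm top}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\id}{{\rm id}}
\newcommand{\iso}{\cong}
\newcommand{\FM}[1]{\Phi_{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
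\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liea}{\mathfrak{a}}

\begin{document}

\title{Derived categories and the period of a Brauer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for two fixed smooth projective complex varieties, the period
of a Brauer class is an invariant of the twisted derived category up to a
bounded factor. More generally, a fully faithful functor bounds the period on
its source in terms of the period on its target. Hence, in every dimension,
only finitely many Brauer classes on a variety define the same derived
category. When the transcendental part of the second cohomology is generic,
we also recover the subgroup generated by the class, away from finitely many
primes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{twisted variety} $(X,\alpha)$ consists of a smooth projective variety
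$X$ and a class $\alpha\in\Br(X)$. The order $\per(\alpha)$ of $\alpha$ is
called its \emph{period}. Canonaco and Stellari showed in \cite{CS} that the
abelian category of $\alpha$-twisted coherent sheaves determines the pair
$(X,\alpha)$. They derived this from a representability theorem, which implies
that every exact fully faithful functor
\[
F:\Db(Y,\beta)\longrightarrow\Db(X,\alpha)
\]
between bounded derived categories of twisted coherent sheaves is a
Fourier-Mukai functor $\FM{\ke}$, with $\ke$ unique up to isomorphism
(\cite[Thm.\ 1.1]{CS}).

The derived category retains less, and a basic problem is to decide whether
the ambiguity is finite. For untwisted varieties this was conjectured by
Kawamata (\cite{Ka}). Lesieutre found infinitely many derived equivalent
threefolds (\cite{Le}), although they are all birational to each other. In the
twisted setting there is a second possible source of infinitely many partners,
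since $\Br(X)$ is infinite as soon as $H^2(X,\ko_X)\neq0$. Moreover an
equivalence can change the period: a K3 surface may be derived equivalent to a
non-trivially twisted one (\cite{Ca}). So we are led to ask:

\medskip

\centerline{\it How much of the Brauer class does the twisted derived category
remember?}

\medskip

For K3 surfaces an answer is contained in the work of Huybrechts and Stellari
(\cite{HS}). An equivalence preserves the twisted transcendental lattice, whose
discriminant is $\per(\alpha)^2$ times the untwisted one, and a twisted K3
surface has finitely many partners. In higher dimension an equivalence can mix
$H^2$ with the other even cohomology groups. Even for untwisted varieties, the
invariance of $\dim H^2(X,\ko_X)$ is a recent theorem of Abuaf (\cite{Ab}).
Our main result has no hypothesis on the dimension or on the canonical bundle.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective complex variety of dimension $n$.
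\begin{itemize}
\item[(i)] For every smooth projective variety $Y$ there is an integer
$c=c(X,Y)>0$ with the following property. If $\alpha\in\Br(X)$,
$\beta\in\Br(Y)$ and there exists an exact fully faithful functor
$\Db(Y,\beta)\to\Db(X,\alpha)$, then
\[
\per(\beta)\quad\mbox{divides}\quad c\cdot\per(\alpha).
\]
\item[(ii)] There is an integer $c'=c'(X)>0$ such that, for every
$\alpha\in\Br(X)$ and every twisted variety $(Y,\beta)$ admitting such a
functor,
\[
\per(\beta)\quad\mbox{divides}\quad c'\cdot\per(\alpha)^n\cdot\indt(\beta).
\]
\end{itemize}
\end{thm}

Here $\indt(\beta)$ is the topological index (Definition \ref{def:lattice}). It
depends only on the image of $\beta$ in $H^3(Y,\ZZ)$ and is $1$ when this image
vanishes.

Applying (i) to an equivalence and to its inverse, we see that $\per(\alpha)$
and $\per(\beta)$ have the same $\ell$-adic valuation for every prime $\ell$
outside a finite set depending only on $X$ and $Y$. The example in \cite{Ca}
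shows that the constant cannot be dropped. Since $\Br(Y)$ has finitely many
elements of each order, we also get:

\begin{cor}\label{cor:finite}
Given $(X,\alpha)$ and $Y$, there are only finitely many $\beta\in\Br(Y)$ such
that $\Db(Y,\beta)$ embeds in $\Db(X,\alpha)$. In particular, the map sending
$\beta\in\Br(Y)$ to the equivalence class of $\Db(Y,\beta)$ has finite fibres.
\end{cor}

By (ii), this remains true when $Y$ runs through a whole birational class
(Corollary \ref{cor:bir}). These results fall short of a solution to the
finiteness problem for twisted partners, of which they settle only the part
concerning the Brauer class. We do not bound the varieties $Y$, nor the torsion
of $H^3(Y,\ZZ)$ as $Y$ varies.

The twisted Chern character and the resulting Hodge structures are due to
Huybrechts and Stellari (\cite{HS}). Hotchkiss developed them for arbitrary
twisted varieties in \cite{Ho}, where the ranks of integral Hodge classes are
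used to study the period-index problem. Section \ref{sec:lattices} presents
what we need of this theory. The further step is to let a Mumford-Tate Lie
algebra act. This algebra does not depend on the Brauer classes and commutes
with all cohomological Fourier-Mukai transforms, while the stabilizer of the
twisted lattice detects the period.

In Section \ref{sec:subgroup} the same method gives a derived counterpart of
the reconstruction result in \cite{CS}: under a genericity assumption on
$H^2(X,\QQ)$, the category $\Db(X,\alpha)$ determines the subgroup generated by
$\alpha$, away from finitely many primes.

\medskip

\noindent{\bf Notations.} Varieties are smooth, projective and connected over
$\CC$, and functors are $\CC$-linear. We write $\Br(X)$ additively and identify
it with the torsion subgroup of $H^2(X,\ko_X^*)$ in the analytic topology. A
\emph{lattice} in a rational vector space is a finitely generated subgroup
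which spans it. We set
\[
H(X):=\bigoplus_k H^{2k}(X,\QQ)(k),
\]
a polarizable Hodge structure of weight zero. The component of $v\in H(X)$ in
$H^{2k}$ is $v_k$, and $v_0$ is the \emph{rank} of $v$.

\section{Twisted Chern characters and lattices}\label{sec:lattices}

Let $T(X)_\QQ$ be the unique Hodge substructure of $H^2(X,\QQ)$ complementary
to $\NS(X)_\QQ$, and let $T(X)\subset T(X)_\QQ$ be the image of $H^2(X,\ZZ)$
under the projection. The map $t\mapsto e^{2\pi it}$ induces
\[
\exp:H^2(X,\QQ)\longrightarrow\Br(X).
\]
By the exponential sequence, its kernel is generated by $\NS(X)_\QQ$ and the
integral classes. Its image is therefore
\[
\Br^0(X)\iso T(X)_\QQ/T(X),
\]
and $\Br(X)/\Br^0(X)$ is the finite group $H^3(X,\ZZ)_{\rm tors}$.

\subsection{Lattices}
A \emph{lift} of $\alpha\in\Br(X)$ is a \v{C}ech $2$-cocycle $a$ on a finite
good cover which represents $\alpha$ and takes values in the group of $N$-th
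roots of unity, for some $N$. Lifts exist by the Kummer sequence. By GAGA we
may regard $\alpha$-twisted coherent sheaves as $a$-twisted analytic sheaves.

As $a$ is locally constant, every smooth $a$-twisted vector bundle $E$ has a
connection. Chern-Weil theory then defines a Chern character $\ch(E)$, which
is additive, multiplicative and compatible with pull-backs. The bundle
$E^{\otimes N}$ is untwisted and $\ch(E)^N=\ch(E^{\otimes N})$. If $E$ has
positive rank, we can solve this equation for $\ch(E)$ by the binomial series.
Hence $\ch(E)\in H(X)$, and $\ch(E)$ is a Hodge class if $E$ is algebraic.
Finite locally free resolutions extend $\ch$ to $\Db(X,\alpha)$.

\begin{definition}\label{def:lattice}
We denote by $\Lambda(X,a)\subset H(X)$ the subgroup generated by the Chern
characters of smooth $a$-twisted vector bundles. The \emph{topological index}
$\indt(\alpha)$ is the least positive rank of an element of $\Lambda(X,a)$.
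\end{definition}

If $V$ is a non-zero locally free $\alpha$-twisted sheaf, then
\[
\ch(V)\cdot\Lambda(X,1)\subset\Lambda(X,a)\subset
\ch(V^\vee)^{-1}\cdot\Lambda(X,1).
\]
Thus $\Lambda(X,a)$ is a lattice in $H(X)$. Two cocycles with the same class in
$H^3(X,\ZZ)$ differ by the coboundary of a cochain of smooth invertible
functions. So $\indt(\alpha)$ depends only on that class.

\begin{lem}\label{lem:exp}
Let $a$ be a lift of $\alpha\in\Br(X)$. Up to a universal sign, which we
absorb in the definition of $\exp$, the following hold.
\begin{itemize}
\item[(i)] If $v\in\Lambda(X,a)$, then $\exp(v_1)=v_0\,\alpha$.
\item[(ii)] If $B\in H^2(X,\QQ)$, then $\alpha+\exp(B)$ has a lift $a'$ with
$\Lambda(X,a')=e^B\cdot\Lambda(X,a)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be a smooth line bundle twisted by a cocycle $g$ of roots of unity,
with transition functions $e^{2\pi if_{jk}}$. Then $\delta f$ is a cocycle with
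values in $\QQ$, we have $e^{2\pi i\delta f}=g$, and the class of $\delta f$ is
$c_1(M)$ up to a universal sign. Hence $\exp(c_1(M))$ is the Brauer class of
$g$. If $E$ is $a$-twisted of rank $r$, its determinant is $a^r$-twisted. This
proves (i) for $v=\ch(E)$, and the general case follows by additivity.

Conversely, every rational cocycle is the coboundary of a cochain $f$ of smooth
functions. So there are a cocycle $g$ of roots of unity and a smooth
$g$-twisted line bundle $M$ with $c_1(M)=B$. Tensoring with $M$ identifies
$a$-twisted bundles with $ag$-twisted bundles, and $a':=ag$ is as required in
(ii).
\end{proof}

\subsection{The action of a fully faithful functor}
Both the existence and the uniqueness of kernels enter in the next proof.

\begin{prop}\label{prop:split}
Let $F:\Db(Y,\beta)\to\Db(X,\alpha)$ be exact and fully faithful, and let $a$
and $b$ be any lifts of $\alpha$ and $\beta$. Then there are morphisms of Hodge
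structures $\varphi:H(Y)\to H(X)$ and $\psi:H(X)\to H(Y)$ such that
\[
\psi\circ\varphi=\id,\qquad\varphi(\Lambda(Y,b))\subset\Lambda(X,a),\qquad
\psi(\Lambda(X,a))\subset\Lambda(Y,b).
\]
\end{prop}

\begin{proof}
Let $p:Y\times X\to X$ and $q:Y\times X\to Y$ be the projections. To a kernel
$\ke$ on $Y\times X$, twisted by $b^{-1}\boxtimes a$, we associate
\[
\varphi_\ke(v):=p_*\bigl(\ch(\ke)\cdot q^*(v\cdot\td(Y))\bigr).
\]
This is a morphism of Hodge structures because $\ch(\ke)$ and $\td(Y)$ are
Hodge classes.

We first check that $\varphi_\ke$ respects the lattices. Write $K^0(Y,b)$ for
the Grothendieck group of smooth $b$-twisted bundles, which is twisted
topological K-theory. For $x\in K^0(Y,b)$, the class $z:=[\ke]\cdot q^*x$ lies
in $K^0(Y\times X,p^*a)$. Since the fibres of $p$ are compact complex
manifolds, there is a push-forward $p_!z\in K^0(X,a)$, satisfying the
projection formula (see \cite{CW}). If $V$ is a non-zero locally free
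$\alpha$-twisted sheaf, then $z\cdot p^*V^\vee$ is untwisted, and the
topological Riemann-Roch theorem gives
\[
\ch(p_!z)\ch(V^\vee)=\ch\bigl(p_!(z\cdot p^*V^\vee)\bigr)
=p_*\bigl(\ch(z)\,q^*\td(Y)\bigr)\ch(V^\vee).
\]
As $\ch(V^\vee)$ is invertible, $\varphi_\ke(\ch(x))=\ch(p_!z)\in\Lambda(X,a)$.

Tensoring with a twisted bundle in the same way extends the
Grothendieck-Riemann-Roch formula
\[
\ch(\R f_*\kf)\td(Z')=f_*\bigl(\ch(\kf)\td(Z)\bigr)
\]
to every morphism $f:Z\to Z'$ and every complex $\kf$ twisted by a cocycle
pulled back from $Z'$. Exactly as for untwisted kernels
(\cite[Sect.\ 5.2]{Hu}), it follows that $\ke\mapsto\varphi_\ke$ takes the
composition of kernels to the composition of maps, and that
$\varphi_{\ko_\Delta}=\id$.

Now $F\iso\FM{\ke}$ for some $\ke$, by \cite[Thm.\ 1.1]{CS}. The kernel
$\ke':=\ke^\vee\otimes p^*\omega_X[\dim X]$ defines a left adjoint of $F$, so
$\FM{\ke'}\circ\FM{\ke}\iso\id$. By the uniqueness statement in the same
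theorem, the composition of the two kernels is $\ko_\Delta$. We can then take
$\varphi:=\varphi_\ke$ and $\psi:=\varphi_{\ke'}$.
\end{proof}

\subsection{A normal form}\label{subsec:normal}
The group $\Br^0(X)$ is divisible, so it has a complement
$\{\alpha_1,\ldots,\alpha_s\}$ in $\Br(X)$. We fix such a complement, choose a
lift $a_i$ of each $\alpha_i$ and set $\Lambda_i:=\Lambda(X,a_i)$. Any
$\alpha\in\Br(X)$ can be written as
\begin{equation}\label{eqn:dec}
\alpha=\alpha_i+\alpha^0,\qquad\alpha^0=\exp(B),\qquad B\in T(X)_\QQ,
\end{equation}
where $\per(\alpha^0)$ divides $\per(\alpha)$. By Lemma \ref{lem:exp}(ii), it
has a lift $a$ with
\begin{equation}\label{eqn:normal}
\Lambda(X,a)=e^B\cdot\Lambda_i.
\end{equation}
From now on, classes on $X$ will always be lifted in this way.

\section{Mumford-Tate groups and Brauer classes}\label{sec:mt}

In this section $X$ and $Y$ are fixed. Let $\lieg$ be the Lie algebra of the
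Mumford-Tate group of $H(X)\oplus H(Y)$. This is a connected algebraic group
over $\QQ$, whose invariants in any tensor construction on $H(X)\oplus H(Y)$
are precisely the Hodge classes (see \cite[Sect.\ 3]{De}). In particular:
\begin{itemize}
\item[(a)] $\lieg$ commutes with all morphisms of Hodge structures between
$H(X)$ and $H(Y)$;
\item[(b)] $\lieg$ acts on the algebras $H(X)$ and $H(Y)$ by derivations which
preserve the degree and kill the Hodge classes;
\item[(c)] $\lieg$ preserves $T(X)_\QQ$ and $T(Y)_\QQ$, and no non-zero vector
in either space is killed by all of $\lieg$.
\end{itemize}

Choose a basis $\xi_1,\ldots,\xi_k$ of $\lieg$. After clearing denominators, we
can assume that each $\xi_j$ preserves the lattices $T(X)$, $T(Y)$ and
$\Lambda_1,\ldots,\Lambda_s$. The elements of $\liea:=\sum_j\ZZ\xi_j$ then
induce endomorphisms of $\Br^0(X)$ and $\Br^0(Y)$. As they kill the
N\'eron-Severi groups, they commute with $\exp$.

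\begin{lem}\label{lem:fixed}
The subgroup of $\Br^0(Y)$ killed by all elements of $\liea$ is finite.
\end{lem}

\begin{proof}
By (c), the map $T(Y)_\QQ\to T(Y)_\QQ^{\oplus k}$ sending $t$ to
$(\xi_1t,\ldots,\xi_kt)$ is injective. So the preimage of $T(Y)^{\oplus k}$ is
finitely generated, and it contains $T(Y)$ with finite index.
\end{proof}

We fix two more integers. Let $d>0$ be such that
\[
d\cdot T(X)\cdot\Lambda_i\subset\Lambda_i\qquad\mbox{for }i=1,\ldots,s,
\]
and let $r$ be the least common multiple of the finitely many values of $\indt$
on $\Br(Y)$. By Lemma \ref{lem:exp}(i), $r\beta\in\Br^0(Y)$ for all
$\beta\in\Br(Y)$. The essential point is that $\liea$, $d$ and $r$ have been
chosen independently of any Brauer class and of any functor.

\begin{prop}\label{prop:ann}
Assume that there is an exact fully faithful functor
$\Db(Y,\beta)\to\Db(X,\alpha)$. If $\xi\in\liea$ satisfies $\xi(\alpha^0)=0$,
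then $\xi(dr\beta)=0$.
\end{prop}

\begin{proof}
With the notation of \eqref{eqn:dec}, the hypothesis says that
$\xi(B)\in T(X)$. Since $\xi$ is a derivation, for $u\in\Lambda_i$ we have
\[
d\xi(e^Bu)=e^B\bigl(d\xi(u)+d\xi(B)\cdot u\bigr)\in e^B\cdot\Lambda_i.
\]
Hence $d\xi$ preserves $\Lambda(X,a)$, by \eqref{eqn:normal}.

Let $b$ be a lift of $\beta$ and let $\varphi$, $\psi$ be as in Proposition
\ref{prop:split}. By (a), on $H(Y)$ we have $d\xi=\psi\circ d\xi\circ\varphi$.
So $d\xi$ preserves $\Lambda(Y,b)$ as well. Take $v\in\Lambda(Y,b)$ of rank
$r$. Then $d\xi(v)$ is an element of $\Lambda(Y,b)$ of rank zero, whose
component in $H^2$ is $d\xi(v_1)$. Applying Lemma \ref{lem:exp}(i) to $v$ and
then to $d\xi(v)$, we find
\[
\xi(dr\beta)=\xi(\exp(dv_1))=\exp(d\xi(v_1))=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Db(Y,\beta)\to\Db(X,\alpha)$ be exact and fully faithful. We keep the
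notation of \eqref{eqn:dec} and put $m:=\per(\alpha^0)$. Thus $mB\in T(X)$ and
$m$ divides $\per(\alpha)$.

\subsection{The bound for a fixed pair of varieties}\label{subsec:fixed}
For every $\xi\in\liea$, the element $m\xi$ kills $\alpha^0$. By Proposition
\ref{prop:ann}, the class $mdr\beta\in\Br^0(Y)$ is then killed by all of
$\liea$. Let $h$ be the order of the group in Lemma \ref{lem:fixed} and set
$c:=hdr$. We obtain
\begin{equation}\label{eqn:bound}
cm\beta=0,
\end{equation}
which proves (i).

\subsection{The uniform bound}
A polarizable Hodge structure of weight zero is uniquely the sum of its space
of Hodge classes and of a substructure without Hodge classes. The projections
$\pi_X$ and $\pi_Y$ of $H(X)$ and $H(Y)$ onto the Hodge classes therefore
preserve the degree and commute with morphisms of Hodge structures.

For $t\in H^2(X,\QQ)$, regarded as a multiplication operator, expand
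\[
e^{-t}\circ\pi_X\circ e^t=\sum_{j\geq0}R_j(t),\qquad
R_j(t):=\sum_{l=0}^j\frac{(-t)^l\circ\pi_X\circ t^{j-l}}{l!\,(j-l)!}.
\]
The operator $R_j(t)$ raises the degree by $2j$, so it vanishes for $j>n$. It
is a homogeneous polynomial of degree $j$ in $t$, with rational coefficients.
Hence there is an integer $c'>0$, depending only on $X$, such that $c'R_j(t)$
preserves $\Lambda_i$ for all $i$, all $j$ and all $t\in T(X)$. Since
\[
m^nR_j(B)=m^{n-j}R_j(mB)\qquad\mbox{for }j\leq n,
\]
the operator $c'm^n\pi_X$ preserves $e^B\cdot\Lambda_i=\Lambda(X,a)$.

Let $b$ be a lift of $\beta$. By Proposition \ref{prop:split}, the operator
$c'm^n\pi_Y=\psi\circ c'm^n\pi_X\circ\varphi$ preserves $\Lambda(Y,b)$. Apply
it to a vector of rank $\indt(\beta)$. The result is a Hodge class
$w\in\Lambda(Y,b)$ of rank $c'm^n\indt(\beta)$. As $w_1\in\NS(Y)_\QQ$, Lemma
\ref{lem:exp}(i) yields
\[
c'm^n\indt(\beta)\,\beta=\exp(w_1)=0.
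\]
This proves (ii).\qed

\subsection{Varying the birational model}
Recall that the Brauer groups of all smooth projective models of a function
field $L$ coincide inside $\Br(L)$ (\cite{Gr}). We denote this common subgroup
by $\Br_{\rm nr}(L)$.

\begin{cor}\label{cor:bir}
Let $(X,\alpha)$ be a twisted variety and let $L$ be a finitely generated
extension of $\CC$. There are only finitely many $\beta\in\Br_{\rm nr}(L)$ such
that $\Db(Y,\beta)$ embeds in $\Db(X,\alpha)$ for some smooth projective model
$Y$ of $L$.
\end{cor}

\begin{proof}
For every model $Y$, the group $H^3(Y,\ZZ)_{\rm tors}$ is the quotient of
$\Br_{\rm nr}(L)$ by its maximal divisible subgroup. So its exponent $N$ is
independent of $Y$.

We bound the topological index by a standard argument (see \cite{AW} for
explicit estimates). The image of $\beta$ in $H^3(Y,\ZZ)$ is the Bockstein of a
class in $H^2(Y,\ZZ/N)$. This class is pulled back from the
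$(2\dim Y)$-skeleton $S$ of $K(\ZZ/N,2)$, which we can take to be a finite
complex. By Serre's theorem, every torsion class in $H^3(S,\ZZ)$ is the class
of a topological Azumaya algebra (see \cite{Gr}). Thus $S$ carries a non-zero
vector bundle twisted by the universal class. Pulling it back, we see that
$\indt(\beta)$ divides an integer depending only on $N$ and $\dim Y$.

By Theorem \ref{thm:main}(ii), all the classes $\beta$ in the statement are
killed by a single positive integer. There are finitely many such elements in
$\Br_{\rm nr}(L)$.
\end{proof}

\section{The subgroup generated by a Brauer class}\label{sec:subgroup}

In Section \ref{subsec:fixed} we applied Proposition \ref{prop:ann} only to
multiples of $m$. When $\lieg$ is large, the other elements killing $\alpha^0$
give more information.

Let $Q$ be a polarization of $T(X)_\QQ$. We say that $T(X)$ is \emph{generic}
if its rank is at least $3$ and the Mumford-Tate group of $T(X)_\QQ(1)$ is the
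full group ${\rm SO}(Q)$. By a theorem of Zarhin (\cite{Za}), this holds when
$h^{2,0}(X)=1$ and all Hodge endomorphisms of $T(X)_\QQ$ are rational scalars.

\begin{prop}\label{prop:subgroup}
If $T(X)$ is generic, there is an integer $c''=c''(X)>0$ such that
$c''\beta\in\ZZ\alpha$ whenever there is an exact fully faithful functor
$\Db(X,\beta)\to\Db(X,\alpha)$.
\end{prop}

\begin{proof}
We use Section \ref{sec:mt} with $Y=X$, and write $T:=T(X)$. Rescale $Q$ so
that it is integral on $T$, and choose $\delta>0$ with $\delta T^\vee\subset T$,
where $T^\vee\subset T_\QQ$ is the dual lattice. For $u,u'\in T$ define
$u\wedge u'\in\mathfrak{so}(Q)$ by
\[
(u\wedge u')(t):=Q(u,t)\,u'-Q(u',t)\,u.
\]
By genericity, $\lieg$ surjects onto $\mathfrak{so}(Q)$. So there is an integer
$g>0$ such that every $g(u\wedge u')$ is induced by an element of $\liea$.

Let $B,B'\in T_\QQ$ represent $\alpha^0$ and $r\beta$. Adding an element of
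$T$, we can assume $B\neq0$. Then $W:=T\cap B^\perp$ is a primitive sublattice
of rank at least $2$. If $u$ and $u'$ are distinct members of a basis of $W$,
then $u\wedge u'$ kills $B$, and Proposition \ref{prop:ann} gives
\[
dg\bigl(Q(u,B')\,u'-Q(u',B')\,u\bigr)\in T.
\]
Since $u$ and $u'$ are part of a basis of $T$, both coefficients are integers.
Thus the linear form $Q(-,dgB')$ is integral on $W$. Its restriction to $W$
extends to an integral form on $T$, which is $Q(-,t)$ for some $t\in T^\vee$.
Hence $dgB'-t\in W^\perp=\QQ B$, and
\[
\delta dgB'\in T+\QQ B.
\]

It follows that $\gamma:=\delta dgr\beta$ and $\alpha^0$ both belong to the
subgroup $\exp(\QQ B)\iso\QQ/\ZZ$ of $\Br^0(X)$. By \eqref{eqn:bound}, the
order of $c\gamma$ divides the order $m$ of $\alpha^0$. In $\QQ/\ZZ$ this
forces $c\gamma\in\ZZ\alpha^0$. Finally $s\alpha=s\alpha^0$, where $s$ is the
order of the complement chosen in Section \ref{subsec:normal}. So we can take
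$c'':=sc\delta dgr$.
\end{proof}

\begin{cor}
Assume that $T(X)$ is generic and that $\Db(X,\alpha)\iso\Db(X,\beta)$. Then,
for every prime $\ell$ not dividing $c''(X)$, the $\ell$-primary components of
$\alpha$ and $\beta$ generate the same subgroup of $\Br(X)$.
\end{cor}

\begin{proof}
Proposition \ref{prop:subgroup}, applied to an equivalence and to its inverse,
gives $c''\beta\in\ZZ\alpha$ and $c''\alpha\in\ZZ\beta$. Multiplication by
$c''$ is an automorphism of every cyclic $\ell$-group.
\end{proof}

\end{document}
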